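\documentclass[reqno,12pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2cm,right=2cm,top=1.5cm,bottom=1.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{prop}{\bf Proposition}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Asymptotics for the number \\ of multidimensional partitions in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_d(n)$ be the number of $(d-1)$-dimensional partitions of $n$. An asymptotic formula for $p_d(n)$ itself, as opposed to its logarithm, has been available only for $d\le 3$ and for $d\gg n^3$. We give an explicit formula, with relative error $o(1)$, in all dimensions $d\ge n^{\delta}$, for any fixed $\delta>0$. We also describe almost all partitions in this range. Their shape changes abruptly at each of the thresholds $n\asymp d^{j^2/(j+1)}\log d$, $j=2,3,\dots$, where an almost complete layer appears on a vanishing proportion of the coordinate axes.
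\end{abstract}
\maketitle

\section{Introduction}
A finite set $Q\subset\mathbb Z_+^d$ is {\it a lower set} if, together with any of its points, it contains all the points that are coordinatewise smaller. Lower sets of cardinality $n$ are the diagrams of the $(d-1)$-dimensional partitions of $n$, and we write $p_d(n)$ for their number. We identify a point of $\mathbb Z_+^d$ with the corresponding monomial in $d$ variables, so that a lower set is a family of monomials closed under division.

\subsection{Lower sets of fixed dimension.}
The asymptotics of $p_2(n)$ and $p_3(n)$ were derived from the generating functions of Euler and MacMahon by Hardy and Ramanujan \cite{HR} and by Wright \cite{W}. For $d\ge4$, the product proposed by MacMahon is incorrect \cite{ABMM}, and the known estimates concern the logarithm. Bhatia, Prasad and Arora \cite{BPA} showed that $\log p_d(n)\asymp_d n^{1-1/d}$. Explicit constants were given in \cite{DPSTT,Y}, and Oganesyan \cite[Th.~1]{O} obtained constants independent of $d$ for $n\ge(30d)^{2d^2}$. For exact enumeration and numerical estimates, see \cite{G,GMMR,B,M}.

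\subsection{Lower sets of growing dimension.}
In multivariate approximation one has to let $d$ grow with $n$. Bounds valid for all $d$ and $n$ were found for this purpose in \cite{CMN,DPSTT}. Oganesyan \cite[Th.~2]{O} determined the main term of $\log p_d(n)$ for $d\ge n^{1-o(1)}$ and proved that
$$p_d(n)\sim\binom{d+n-2}{d-1}\qquad\text{if } d/n^3\to\infty.$$
To our knowledge, this is the only range with $d\geq 4$ and $n\to\infty$ in which $p_d(n)$ has been evaluated up to a factor $1+o(1)$.

We do this for all $d\ge n^\delta$, where $\delta>0$ is arbitrary and fixed. In the highest dimensions the answer is short.

\begin{theorem}\label{T1}
As $n\to\infty$, uniformly in $d>n^{6/7}$,
$$p_d(n)\sim\sum_{m}\binom dm\binom{\binom{m+1}2}{n-1-m}.$$
\end{theorem}

The remaining dimensions split into the windows
\begin{align}\label{win}
d^{\beta_{j-1}}\le n<d^{\beta_j},\qquad \beta_j:=j+\frac1{2j+4},\qquad j=2,3,\dots
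\end{align}
Since $\beta_1=7/6$, Theorem \ref{T1} and finitely many windows cover the range $d\ge n^\delta$. Put $L_i(x):=\binom{x+i-1}{i}$. For integer $x$, this is the number of monomials of degree $i$ in $x$ variables.

Fix $j\ge2$ and a set $C$ of $m$ variables, which we call {\it the core}. A monomial is {\it inner} if all its variables belong to $C$, and {\it outer} otherwise. Let $B_C$ consist of all the monomials of degree less than $j$ and the inner monomials of degree $j$. Let $A_C$ consist of the outer monomials of degree $j$ and the inner monomials of degree $j+1$. Adding any subset of $A_C$ to $B_C$ gives a lower set, and $\binom Nr$ of these sets have cardinality $n$, where
$$N:=|A_C|=L_j(d)-L_j(m)+L_{j+1}(m),\qquad r:=n-|B_C|=n-\binom{d+j-1}{j-1}-L_j(m).$$
We further set
$$\rho:=\frac rN,\qquad a:=\frac{(1-\rho)^{m+1}}\rho,\qquad b:=\frac{(1-\rho)^{d+1}}\rho,$$
$$\Theta:=\sum_{s=1}^{j+1}\rho^{s+1}\bigg[\binom j{s-1}\bigg(\binom ds-\binom ms\bigg)+(1-\rho)(d-m)\binom{j-1}{s-1}\binom ms\bigg],$$
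$$\Phi:=L_j(m)\log(1+a)+\big(L_{j-1}(d)-L_{j-1}(m)\big)b+\Theta+\rho a^2L_{j-1}(m)\binom m2-\frac{\big(L_j(m)a(1+m\rho)\big)^2}{2r}.$$
All these quantities depend on $m$. Call $m\in\{0,\dots,d\}$ {\it admissible} if $0<\rho\le n^{-1/(j+1)}$ and either $m=0$ or $m\rho\ge(j-\frac12)\log\frac1\rho$.

\begin{theorem}\label{T2}
Let $j\ge2$. As $n\to\infty$, uniformly in $d$ satisfying \eqref{win},
$$p_d(n)\sim\sum_{m\ \rm admissible}\binom dm\binom Nr e^{\Phi}.$$
\end{theorem}

The first two terms of $\Phi$ account for the monomials missing from $B_C$, and $\Theta$ accounts for those lying above $A_C$. The last two terms are second order corrections, needed only for $j=2$. On a part of each window the sum reduces to one term.

\begin{corollary}\label{C1}
Fix $k\ge1$ and $\eps>0$, and let $d^{k+\eps}\le n\le d^{k+\frac1{k+2}-\eps}$. Then, with $N=\binom{d+k}{k+1}$ and $r=n-\binom{d+k}k$,
$$p_d(n)\sim\binom Nr\exp\bigg(\binom d{k+2}\Big(\frac rN\Big)^{k+3}\bigg).$$
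\end{corollary}

For $k=1$ the exponent equals $8n^4/(3d^5)+o(1)$. Between the ranges of Corollary \ref{C1} a proper core is formed.

\begin{corollary}\label{C2}
Assume \eqref{win}. For all but $o(p_d(n))$ lower sets $Q$ of cardinality $n$, there is a core $C$ such that $|B_C\setminus Q|+|Q\setminus(B_C\cup A_C)|\le n^{0.6}$ and either $C=\emptyset$ or $|C|\asymp\min\{d,(n/\log n)^{1/j}\}$. The core is empty if $n/(d^{j^2/(j+1)}\log d)\to0$. If this ratio tends to infinity, then
$$|C|\sim\min\big\{d,\big((j+1)!\,n/\log n\big)^{1/j}\big\}.$$
\end{corollary}

Our results do not cover $d=n^{o(1)}$ and, in particular, say nothing new about fixed $d$.

The scheme of a dominant family corrected by sparse defects comes from the work of Korshunov \cite{K} and Sapozhenko \cite{S} on Dedekind's problem; see also \cite{JMP} for antichains of a given size. In our problem the core is selected by the constraint $|Q|=n$, and the variables outside it are only metastable: with the weights we use, a much larger core would be preferable. So the core has to be located before the defects can be summed. We find it among the variables of large degree, as is customary in upper tail problems \cite{HMS}, using a stability argument in the spirit of Keevash \cite{Ke}.

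In Section \ref{s2} we show how to discard the monomials of large degree and prove Theorem \ref{T1}. Section \ref{s3} locates the core of a typical lower set. The defects are counted in Section \ref{s4}, which contains the proofs of Theorem \ref{T2} and the corollaries.

\section{Lower sets in very high dimensions}\label{s2}

Implied constants may depend on $j$, and $c$ denotes small positive constants. We write $Q_i$ for the set of monomials of degree $i$ in $Q$.

A {\it face} of a monomial $y$ is a quotient $y/v$, where $v$ is a variable dividing $y$. The number of faces of $y$ is denoted by $\sigma(y)$. Two distinct monomials of the same degree are {\it adjacent} if they have a common face or, equivalently, are faces of a common monomial. This face and this monomial are then unique. For a family $G$ of monomials of degree $i$, let $\nabla G$ be the set of monomials having a face in $G$, let $G^+$ be the set of monomials of degree $i+1$ having all their faces in $G$, and put $G:v=\{y/v: y\in G,\ v\mid y\}$. Note that
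\begin{align}\label{link}
\text{if $v\mid y$ and all the faces of $y$ divisible by $v$ lie in $G$, then } y/v\in(G:v)^+.
\end{align}

We use Macaulay's theorem in the form given by Bj\"orner, Frankl and Stanley \cite{BFS}: if $i\ge1$ and $|G|=L_i(x)$ with a real $x\ge1$, then $|G^+|\le L_{i+1}(x)$. Thus,
\begin{align}\label{mac}
|G^+|\le\frac{x+i}{i+1}\,|G|\le|G|^{1+\frac1i}.
\end{align}
As $L_i(\theta D)\ge\theta^iL_i(D)$ for $0<\theta\le1$, we also have
\begin{align}\label{mac2}
|G^+|\le\frac{\theta D+i}{i+1}\,|G|\qquad\text{whenever }|G|\le\theta^iL_i(D).
\end{align}
Finally, suppose that each member of a family can be identified by at most $N$ adaptively chosen yes/no questions, of which exactly $r$ are answered positively. Padding the answers with negative ones, we see that the family has at most $\binom Nr$ members.

Let $\mathcal A$ and $\mathcal Y$ be families of monomials of degrees $i$ and $i+1$ in $D$ variables, with $\mathcal Y\subset\nabla\mathcal A$. For $X\subset\mathcal Y$, let $\partial X$ be the set of faces of members of $X$ that belong to $\mathcal A$.

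{\bf Definition.} A set $X\subset\mathcal Y$ is {\it connected} if it becomes a connected graph when we join the members having a common face in $\mathcal A$. It is {\it $\Gamma$-thin} if at most $\Gamma|\partial X|$ monomials $y\in\mathcal Y$ satisfy $\partial\{y\}\subset\partial X$.

\begin{lemma}\label{skel}
Let $0<u<1$, $w(X):=u^{|X|+|\partial X|}$ and $\omega:=(1+u)^{(i+1)\Gamma}$. Assume that $4e(i+1)Du^2\omega\le1$. If $X_0$ is a connected set of one or two elements, then the sum of $w(X)$ over all connected $\Gamma$-thin $X\supset X_0$ is at most $2\omega^2w(X_0)$.
\end{lemma}

\begin{proof}
Start from $T=X_0$. As long as possible, add to $T$ a member of $X$ that has faces both in $\partial T$ and in $\partial X\setminus\partial T$. Since $X$ is connected, we end with $\partial T=\partial X$. If $k$ members were added, then $w(T)\le u^{2k}w(X_0)$. The set $T$ is connected in a graph with degrees at most $(i+1)D$, so the standard bound for the number of subtrees leaves at most $(2e(i+1)D)^k$ possibilities for it. The rest of $X$ is chosen from at most $\Gamma|\partial T|\le(i+1)(k+2)\Gamma$ monomials, each of weight $u$, which gives a factor of at most $\omega^{k+2}$. It remains to sum over $k$.
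\end{proof}

Let $j\ge1$, and let $Q$ be a lower set of cardinality $n$ involving $D$ variables. Put $\alpha:=|Q_{j-1}^+|+|Q_j^+|$ and $u:=8n/\alpha$, and let $\mathcal Y$ be the set of monomials of degree $j+2$ all of whose divisors of degree $j$ lie in $Q$. We say that $Q$ is {\it $\eps$-regular} if
\begin{align}\label{reg}
un^{\frac1{j+1}}\le\eps,\qquad Du^2\le\eps,\qquad\sum_{y\in\mathcal Y}u^{1+\sigma(y)}\le\eps.
\end{align}
For a given $n$, these conditions involve only the monomials of degree at most $j$.

\begin{lemma}\label{high}
For small $\eps$, the number of $\eps$-regular lower sets of cardinality $n$ that contain a monomial of degree $j+2$ is $O(\eps\,p_d(n))$.
\end{lemma}

\begin{proof}
Let $V$ consist of the monomials of $Q$ of degree at least $j+2$ together with their faces. Then $Q^0:=Q\setminus V$ is a lower set that agrees with $Q$ in degrees at most $j$. We claim that, for a fixed $Q^0$,
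\begin{align}\label{V}
\sum_{V\ne\emptyset}(u/2)^{|V|}=O(\eps).
\end{align}
For $i\ge j+2$ and a fixed $V_i$, the sum over the part of $V$ of degree greater than $i$ is at most $2^{|V_i|}$. Indeed, by downward induction on $i$ and \eqref{mac}, it does not exceed $(1+u)^{|V_i^+|}\le e^{\eps|V_i|}$. So it suffices to bound the sum of $w(X)$ over the possible $X=V_{j+2}\subset\mathcal Y$, with $\mathcal A$ being the set of all monomials of degree $j+1$. By \eqref{mac}, the connected components of $X$ are $n^{1/(j+1)}$-thin. By Lemma \ref{skel} and \eqref{reg}, the total weight of such connected sets is $O(\eps)$. As $w$ is multiplicative over components, \eqref{V} follows.

Thus, at most $O(\eps)(2/u)^k$ sets $V$ of cardinality $k$ correspond to a given $Q^0$. On the other hand, adding to $Q^0$ any $k$ new monomials from $Q_{j-1}^+\cup Q_j^+$ gives a lower set of cardinality $n$. This can be done in at least $\binom{\alpha-n+k}k\ge(4/u)^k\binom nk$ ways, and each lower set is obtained at most $\binom nk$ times. Hence, $\sum_{|Q^0|=n-k}(4/u)^k\le p_d(n)$, where $u$ depends on $Q^0$. The number in question is therefore at most $O(\eps)\sum_k2^{-k}p_d(n)$.
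\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}.]
The sum in the theorem is exactly the number of lower sets of degree at most $2$. By Lemma \ref{high} with $j=1$, it is enough to show that almost all $Q$ are $o(1)$-regular. Here $\alpha=d+L_2(D)$ and $D\le n$, and the sum in \eqref{reg} is $O(u(1+Du)^3)$.

If $d\ge n^2$, then $u\le8/n$ and every $Q$ is $o(1)$-regular. If $D\ge n^{0.83}$, then $u=O(n^{-0.66})$ and $Du=O(n^{0.17})$, so $Q$ is again $o(1)$-regular. Let $d<n^2$ and $D<n^{0.83}$. The variables of $Q$ can be chosen in $e^{o(n)}$ ways. After that, we identify $Q$ by asking about the members of $Q_1^+,Q_2^+,\dots$ in turn, which by \eqref{mac} takes at most $D^2+n^{3/2}\le2n^{1.66}$ questions. So there are at most $n^{(0.66+o(1))n}$ such sets. This is negligible, because the term with $m=\lceil n^{6/7}\rceil$ is at least $n^{(5/7-o(1))n}$.
\end{proof}

\section{Typical lower sets in intermediate dimensions}\label{s3}

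From now on $j\ge2$ and \eqref{win} holds. Put
$$\mu:=\min\{d,(n/\log n)^{1/j}\},\qquad N_*:=d^j+\mu^{j+1},\qquad q:=n/N_*,\qquad\lambda:=\log(1/q).$$
These are the orders of magnitude of $m$, $N$, $\rho$ and $\log(1/\rho)$ in the main terms. If $\mu=d$, then $q<d^{-1+1/(2j+4)}$. Therefore,
\begin{align}\label{dich}
\text{either}\quad\mu<d\ \text{ and }\ \mu q\le\log n,\qquad\text{or}\quad\mu=d\ \text{ and }\ dq\le q^{-\frac1{2j+3}}.
\end{align}
Considering the same two cases and using $d^jq\le n$ and $\beta_j<(j+1)^2/(j+2)$, we obtain
\begin{align}\label{par}
d^{j-1}\le n^{1-c},\qquad q\le n^{-\frac1{j+1}-c},\qquad\lambda\asymp\log n,\qquad1\le dq\le q^{-\frac1j-o(1)}.
\end{align}
Also, $|Q_j|\le\min\{n,d^j\}\le\mu^j\log n$ for every lower set $Q$ of cardinality $n$.

For $0\le x\le d$, define
$$\psi(x):=\frac{d^j}{j!}+\frac{x^{j+1}}{(j+1)!},\qquad\varphi(x):=\log\psi(x)-\frac{\lambda x^j}{j!\,n},\qquad\kappa(x):=\frac{xn}{\lambda\psi(x)}.$$
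We call $x$ {\it optimal} if $\varphi(x)\ge\max\varphi-\eps_n$. Here $\eps_n$ tends to zero slowly enough, and we allow ourselves to enlarge it finitely many times.

It suffices to prove our statements along a sequence of pairs $(d,n)$ for which $\kappa(d)$ has a limit in $[0,\infty]$. Constants may depend on this sequence. We speak of {\it the saturated case} if the limit exceeds $j$, and of {\it the unsaturated case} otherwise.

\begin{lemma}\label{opt}
If $x$ is optimal, then $x=O(\mu)$ and $\psi(x)\asymp N_*$. In the saturated case, $x\sim d\asymp\mu$ and $\kappa(x)\ge j+c$. In the unsaturated case, $\mu q=O(\lambda)$, and either $x=o(\mu)$, or
$$x\asymp\mu,\qquad\kappa(x)=j+o(1),\qquad N_*\asymp\mu^{j+1}.$$
\end{lemma}

\begin{proof}
We have $\max\varphi\ge\varphi(\mu)=\log N_*-O(1)$. If $x>\mu$, then $\mu<d$ and $\lambda x^j/n\asymp(x/\mu)^j$, while $\psi(x)=O((x/\mu)^{j+1}N_*)$. This gives the first two assertions. Next,
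$$x\varphi'(x)=\frac{x^{j+1}}{j!\,\psi(x)}-\frac{\lambda x^j}{(j-1)!\,n},$$
and the ratio of the two terms is $\kappa(x)/j$. For $x\asymp\mu$, one of them is bounded away from zero: the first if $\mu=d$, and the second if $\mu<d$. Both terms change by a factor $1+O(s)$ when $x$ is multiplied by $1+s$. So if $\kappa(x)$ stays away from $j$, we can increase $\varphi$ by a constant by moving $x$, unless $\kappa(x)>j$ and $x\sim d$.

In the saturated case, $d^j=O(n/\lambda)$, whence $d\asymp\mu$ and $d^j=o(N_*)$. Then $x\asymp d$ and $\kappa(x)\ge(1-o(1))\kappa(d)$, so $x\sim d$. In the unsaturated case, $\mu q=O(\lambda)$ follows from \eqref{dich} if $\mu<d$, and from $\kappa(d)=O(1)$ if $\mu=d$. By the above, $\kappa(x)\to j$ along any subsequence with $x\asymp\mu$. Since $\kappa(x)\asymp xq/\lambda$, we then have $x\ge c\mu$ with a constant independent of the subsequence, and $\mu q\asymp\lambda$. The latter relation gives $N_*\asymp\mu^{j+1}$.
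\end{proof}

An integer $m$ will be called {\it relevant} if it is optimal and admissible. By Lemma \ref{opt} and \eqref{par}, the relevant $m$ are the optimal ones with $m=0$ or $m\asymp\mu$. For them,
\begin{align}\label{rel}
N\sim\psi(m)\asymp N_*,\quad r\sim n,\quad\rho\asymp q,\qquad m\rho\ge(j-o(1))\lambda\ \text{ if }m>0,\qquad d\rho\ge d^{c}\ \text{ if }m=0.
\end{align}

For a lower set $Q$, let $W$ be the set of variables $v$ with $|Q_j:v|\ge(\mu/\log^3n)^{j-1}$. Then $|W|\le\mu(\log n)^{O(1)}$. By \eqref{mac}, every $E\subset Q_j$ satisfies
\begin{align}\label{light}
\sum_{v\notin W}|(E:v)^+|\le\frac{j\mu|E|}{\log^3n}.
\end{align}
Let $G$ consist of the monomials of $Q_j$ whose variables all lie in $W$, and define $x\in[0,d]$ by $|G|=L_j(x)$.

\begin{lemma}\label{glob}
For all but $o(p_d(n))$ lower sets of cardinality $n$, the number $x$ is optimal and
$$|Q_{j-1}^+|\ge L_j(d)-o(N_*),\qquad|G^+|\ge L_{j+1}(x)-o(N_*).$$
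Moreover, the sum of $\binom Nr$ over the non-optimal $m$ is at most $e^{-c\eps_nn}p_d(n)$.
\end{lemma}

\begin{proof}
Take $m$ nearest to a maximum point of $\varphi$. Then $n-r=O(n/\log n)$, and Stirling's formula gives
\begin{align}\label{low}
\frac1n\log p_d(n)\ge\frac1n\log\binom Nr=\log\frac en+\max\varphi-o(1).
\end{align}

Let $|G|=g$. By \eqref{par}, there are $e^{o(n)}$ choices for $Q_0,\dots,Q_{j-1}$ and $W$. Since $L_j(|W|)\le\mu^j(\log n)^{O(1)}$, there are then $\exp(O(g\log\log n)+o(n))$ choices for $G$. We identify the rest of $Q$ by asking about the members of $Q_{j-1}^+,Q_j^+,Q_{j+1}^+,\dots$ in turn. By \eqref{link} and \eqref{light}, we have $|Q_j^+|\le|G^+|+j\mu^{j+1}/\log^2n$. By \eqref{mac}, the higher degrees need at most $n^{1+1/(j+1)}$ questions. In view of \eqref{par}, the number of questions is at most
$$\alpha':=|Q_{j-1}^+|+|G^+|+\lceil N_*/\log n\rceil,$$
and at most $n-g$ answers are positive. As $\log(\alpha'/n)\ge\lambda-\log\log n$, we have
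\begin{align}\label{ent}
\frac1n\log\binom{\alpha'}{n-g}\le\log\frac{e\alpha'}n-\frac gn\big(\lambda-O(\log\log n)\big).
\end{align}
Here $|Q_{j-1}^+|\le L_j(d)$ and $|G^+|\le L_{j+1}(x)$.

If $x/\mu$ exceeds a large constant, then $g\lambda/n\asymp(x/\mu)^j$ and $\alpha'=O((x/\mu)^{j+1}N_*)$. By \eqref{low}, such lower sets form a proportion at most $e^{-n}$. The same is true if $\psi(x)/N_*$ is less than a small constant. In the remaining cases $g\log\log n=o(n)$ and $\alpha'\le(1+o(1))\psi(x)$, and the right-hand side of \eqref{ent} equals
$$\log\frac en+\varphi(x)+\log\frac{\alpha'}{\psi(x)}+o(1).$$
Comparing this with \eqref{low}, we get the first assertion. The second one follows in the same way from \eqref{ent} with $x=m$ and $\alpha'=N+\lceil N_*/\log n\rceil$.
\end{proof}

\begin{prop}\label{core}
Fix a sufficiently small $\eta>0$. All but $o(p_d(n))$ lower sets $Q$ of cardinality $n$ have degree at most $j+1$ and admit a core $C$ of relevant cardinality $m$ with the following properties.

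(a) The set $Q$ misses $o(m^j)$ inner monomials of degree $j$, and $|Q_{j-1}^+|\ge L_j(d)-o(N_*)$.

(b) In the saturated case, $m=d$. In the unsaturated case, every $v\in C$ divides at least $\eta\mu^{j-1}/2$ inner monomials of $Q_j$.

(c) For every family $E$ of outer monomials of $Q_j$, at most $\Gamma|E|$ outer monomials of degree $j+1$ have all their outer faces in $E$, where $\Gamma:=2(2\eta)^{1/(j-1)}\mu$.
\end{prop}

\begin{proof}
We may assume that $Q$ satisfies the conclusions of Lemma \ref{glob}.

{\bf Step 1. Bounding the degree.} We check that $Q$ is $o(1)$-regular, so that Lemma \ref{high} applies. We have $\alpha\ge cN_*$ and thus $u=O(q)$. The first two conditions in \eqref{reg} follow from \eqref{par}. In the third one, the monomials with $\sigma(y)\le j-1$ contribute $O(q(dq)^{j-1})=o(1)$. If $\sigma(y)=s\ge j$, then all the divisors of degree $j$ of the product of the variables of $y$ lie in $Q_j$. Iterating \eqref{mac}, we find at most $|Q_j|^{s/j}\le(\mu\log n)^s$ such products. So these $y$ contribute $O(q(1+\mu q\log n)^{j+2})$, which is $o(1)$ by \eqref{dich}.

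{\bf Step 2. Choosing the core.} In the saturated case we take all the variables. Then (a) holds because $x\sim d$, and (c) is vacuous. In the unsaturated case with $x=o(\mu)$ we take $C=\emptyset$; note that $\varphi(0)=\varphi(x)+o(1)$.

Otherwise $x\asymp\mu$ and $|G^+|\sim L_{j+1}(x)$. Write $g_v:=|G:v|=L_{j-1}(x_v)$. At most $|W|^j=o(x^{j+1})$ members of $G^+$ are not squarefree. If $y\in G^+$ and $v\mid y$, then $y/v$ lies in both $(G:v)^+$ and $G$. Hence,
$$(1-o(1))\,x|G|=\sum_{y\in G^+}\sigma(y)\le\sum_{v:\ g_v>0}g_v\min\Big\{\frac{x_v+j-1}j,\frac{|G|}{g_v}\Big\}.$$
The minimum is at most $(1+o(1))x/j$, and it is smaller by a constant factor if $x_v/x$ stays away from $1$. Since $\sum_vg_v\le j|G|$, there is a set $C_0\subset W$ on which $x_v\sim x$ and outside which the sum of $g_v$ is $o(|G|)$. It follows that $|C_0|\le(1+o(1))x$ and that almost all the members of $G$ involve only the variables from $C_0$. So $|C_0|\sim x$, and $G$ differs in $o(\mu^j)$ elements from the set of all monomials of degree $j$ in these variables.

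Let $C$ be the set of variables $v$ such that $vF\in Q_j$ for at least $\eta\mu^{j-1}$ monomials $F$ in the variables from $C_0$. Then $C\subset W$. Each $v\in C\triangle C_0$ divides at least $c(\eta)\mu^{j-1}$ elements of the difference above, whence $|C\triangle C_0|=o(\mu)$. Thus $m\sim x$ is relevant, and (a) and (b) hold.

{\bf Step 3. Proving (c).} In both unsaturated situations, $G$ has $o(\mu^j)$ outer members, and each $v\notin C$ admits at most $2\eta\mu^{j-1}$ inner $F$ with $vF\in Q_j$. Let $y$ be outer and have all its outer faces in $E$. There are three possibilities.

If $y$ involves a variable outside $W$, then \eqref{link} and \eqref{light} leave $o(\mu)|E|$ choices for $y$. If $y$ involves only the variables from $W$ and has degree at least $2$ in the variables outside $C$, then $y\in(E\cap G)^+$. This gives $o(\mu)|E|$ choices by \eqref{mac}. Finally, let $y=vF$ with $v\notin C$ and $F$ inner. Then $F\in E_v^+$, where $E_v$ is the inner part of $E:v$. By \eqref{mac}, we get at most $(2\eta)^{1/(j-1)}\mu\sum_{v\notin C}|E_v|\le\Gamma|E|/2$ choices.
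\end{proof}

\section{Counting lower sets in intermediate dimensions}\label{s4}

Removing a family $H$ from $B_C$ saves $|H|$ monomials but forbids the members of $\nabla H$. The next lemma controls this loss.

\begin{lemma}\label{iso}
Fix $0<\theta\le1$, let $D\to\infty$, and let $H$ be a family of monomials in $D$ variables such that either

(i) $H$ has degree $j-1$ and $|H|\le\theta^{j-1}L_{j-1}(D)$, or

(ii) $H$ has degree $j$, $|H|=o(D^j)$, and $|H:v|\le\theta^{j-1}L_{j-1}(D)$ for all $v$.

\noindent Then
$$|\nabla H|\ge\frac{j-\theta-o(1)}{j-1}\cdot\frac{D|H|}j.$$
\end{lemma}

\begin{proof}
Let $n_k$ be the number of monomials with exactly $k$ faces in $H$. Then
$$D|H|=\sum_kkn_k\le(j-1)|\nabla H|+n_j+2n_{j+1},$$
so it suffices to show that $n_j+2n_{j+1}\le(\theta/j+o(1))D|H|$. In case (i), we have $n_{j+1}=0$ and $n_j\le|H^+|$, and we apply \eqref{mac2}.

In case (ii), a monomial $y$ with at least $j$ faces in $H$ either has all its faces in $H$, or is squarefree and has a single face $y/v$ outside $H$. By \eqref{link}, $n_j+2n_{j+1}\le\sum_v|(H:v)^+|$. Let $\eps\to0$ slowly, and call $v$ large if $|H:v|\ge\eps^{j-1}L_{j-1}(D)$. By \eqref{mac2}, the other variables contribute $o(D|H|)$. The number $\ell$ of large variables is $O(|H|/(\eps D)^{j-1})$. Therefore, the sum of $|H:v|$ over them is at most $|H|+\ell^2D^{j-2}=(1+o(1))|H|$. Another application of \eqref{mac2} completes the proof.
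\end{proof}

Let $t\to0$ and $D\log(1+t)\ge(j-o(1))\log(1/t)$. Put
$$\gamma:=\frac1{50j^2},\qquad z:=t^{-1}(1+t)^{-D},\qquad\bar z:=z(1+t)^{j\gamma D}.$$
The function $s^ke^{-(1-j\gamma)s}$ decreases for large $s$. Consequently, for every fixed $k$,
\begin{align}\label{star}
\bar z(1+Dt)^k=O(t^{j-1.05}).
\end{align}
For a family $M$ of monomials in $D$ variables, call a monomial {\it heavy} if it is a face of at least $\gamma D$ members of $M$. Let $h(M)$ be the number of heavy monomials, and let $e(M)$ be the number of adjacent pairs in $M$.

\begin{lemma}\label{miss}
Let $t$ and $D$ be as above, and let $\mathcal F$ be a family of monomials of degree $i\in\{j-1,j\}$ in $D$ variables. Fix $c>0$. Then
$$\sum_Mt^{-|M|}(1+t)^{-|\nabla M|}(1+1/t)^{2^jh(M)}\le(1+o(1))(1+z)^{|\mathcal F|}e^{tz^2e(\mathcal F)},$$
where the sum is over all $M\subset\mathcal F$ such that
\begin{align}\label{exp}
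(1+t)^{-|\nabla H|}\le t^{(1+c)|H|}\qquad\text{for every }H\subset M.
\end{align}
\end{lemma}

\begin{proof}
Let $H$ consist of the members of $M$ with a heavy face, and put $M_0:=M\setminus H$. A monomial $F\in M_0$ is adjacent to at most $j\gamma D$ members of $M$. If $e_F$ denotes the number of its neighbours in $H$, then
$$|\nabla M|\ge|\nabla H|+\sum_{F\in M_0}(D-e_F)-e(M_0).$$
So for a fixed $H$ we have to sum $(1+t)^{e(M_0)}\prod_{F\in M_0}z_F$, where $z_F:=z(1+t)^{e_F}$ and only the monomials with $e_F\le j\gamma D$ occur. For these monomials,
$$\sum_F(z_F-z)\le\bar zt\sum_Fe_F\le j\bar ztD|H|=o(|H|).$$

Expand $(1+t)^{e(M_0)}$ as a sum over graphs on $M_0$ whose edges join adjacent monomials and have weight $t$, and split each graph into components. The sum over $M_0$ is then at most $e^{S_2+S_3}\prod_F(1+z_F)$. Here $S_2$ and $S_3$ are the total weights of the possible components with two and with at least three vertices. The last display gives $S_2\le tz^2e(\mathcal F)+o(|H|)$. In a larger component, choose a spanning tree. Summing over the other edges replaces each $z_F$ by at most $\bar z$. Hence, by \eqref{star},
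$$S_3\le D^i\sum_{k\ge3}\bar z^k(ejDt)^{k-1}=O(t^{2j-3.15})=o(1).$$
Thus, the sum over $M_0$ is at most $(1+z)^{|\mathcal F|}\exp(tz^2e(\mathcal F)+o(1)+o(|H|))$.

If $|H|=s$, then $h(M)\le js/(\gamma D)$, so $(1+1/t)^{2^jh(M)}=e^{o(s)}$. The family $H$ is determined by the heavy monomials and by a subset of the $D$ multiples of each of them, which gives $e^{O(s)}$ possibilities. By \eqref{exp}, the nonempty $H$ have total weight at most $\sum_{s\ge1}e^{O(s)}t^{cs}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}.]
In Steps 1--4 we fix a core $C$ of relevant cardinality $m$. All the estimates are uniform in $m$. If $m=0$, the terms involving $a$ are absent.

{\bf Step 1. Choosing the weight.} Put
$$\delta:=L_j(m)a(1+m\rho),\qquad t_0:=\frac\rho{1-\rho},\qquad t:=t_0e^{\delta/r},\qquad a_t:=t^{-1}(1+t)^{-m},\qquad b_t:=t^{-1}(1+t)^{-d}.$$
Note that $a=a_{t_0}$ and $b=b_{t_0}$. By \eqref{rel} and \eqref{star}, for every fixed $k$,
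\begin{align}\label{ab}
a(1+mq)^k=O(q^{j-1.05}),\qquad b(1+dq)^k=O(q^{j-1.05}).
\end{align}
In particular, $m^ja(1+mq)^k=O(q^{-1.05})$. If $m>0$, then $n\ge\mu^j\ge q^{-2}$. Therefore, $\delta(1+m\rho)/r=O(q^{0.95})$, and
$$a_t=a(1+O(q^{0.95})),\qquad b_t=b(1+O(q^{0.4})).$$

Let $P:=L_{j-1}(m)\binom m2$ be the number of adjacent pairs of inner monomials of degree $j$, and let $L':=L_{j-1}(d)-L_{j-1}(m)$. Define
$$Z:=\frac{t^{-r}(1+t)^N}{\sqrt{2\pi n}}\,(1+a_t)^{L_j(m)}\exp\big(ta_t^2P+L'b_t+\Theta\big).$$
When $t_0$ is replaced by $t$, Taylor's formula shows that the logarithm of $t^{-r}(1+t)^N$ changes by $\delta^2/(2r)+o(1)$ and that $L_j(m)\log(1+a_t)$ changes by $-\delta^2/r+o(1)$. The terms $ta_t^2P=O(q^{-0.1})$ and $L'b_t=O(q^{-0.05})$ change by $o(1)$. Together with Stirling's formula, this yields
\begin{align}\label{Z}
Z\sim\binom Nre^\Phi.
\end{align}

{\bf Step 2. The monomials above ${\bf A_C}$.} We use the notation of Lemma \ref{skel}, with $u=t$ and with $\mathcal A$ and $\mathcal Y$ being the sets of outer monomials of degrees $j$ and $j+1$. Let $\nu(y):=|\partial\{y\}|$. Then $\nu(y)=\sigma(y)-1$ if $y=vF$ with $v\notin C$ and $F$ inner, and $\nu(y)=\sigma(y)$ otherwise. Grouping the monomials by the number of their variables, we find that $\Theta=\sum_{y\in\mathcal Y}\rho^{1+\nu(y)}$. By \eqref{dich} and \eqref{par},
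\begin{align}\label{Th}
\Theta=O\big(q(dq)^{j+1}+dq(1+mq)^j\big)\le q^{-\frac12-o(1)}.
\end{align}
So replacing any of the factors $\rho$ in this sum by $t$ or by $t/(1+t)$ changes it by $o(1)$.

Let $\Pi$ be the sum of $w(\{y,y'\})=t^{1+\nu(y)+\nu(y')}$ over the pairs with a common outer face $F$. If $F$ is not a power of a variable, then
$$\sum_{y'\in\nabla\{F\}}t^{\nu(y')}\le jt+mt^2+dt^3\le q^{\frac67-o(1)}.$$
If $F$ is a power of a variable, this sum is at most $t+dt^2$. Hence, for large $n$,
\begin{align}\label{Pi}
\Pi\le\Theta q^{\frac67-o(1)}+dt(t+dt^2)^2+o(q^{\frac13})\le q^{\frac13}.
\end{align}

In the unsaturated case $\mu t=O(\lambda)$, so we can fix $\eta$ in Proposition \ref{core} so small that $\omega=(1+t)^{(j+1)\Gamma}\le q^{-1/10}$. Since $dt^2\le q^{1/2-o(1)}$, Lemma \ref{skel} applies. It shows that the connected $\Gamma$-thin sets with at least two elements have total weight at most $2\omega^2\Pi=o(1)$. Thus, summing over the sets $U\subset\mathcal Y$ with $\Gamma$-thin components, we get
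\begin{align}\label{U}
\sum_Ut^{|U|+|\partial U|}\le e^{\Theta+o(1)}.
\end{align}
In the saturated case with $m=d$, this holds trivially.

{\bf Step 3. The upper bound.} Let $Q$ be as in Proposition \ref{core}, with the core $C$. Split $B_C\setminus Q$ into the set $M$ of inner monomials of degree $j$, the set $M'$ of outer monomials of degree $j-1$, and the remainder $M''$. Put $U:=Q\cap\mathcal Y$. We take $\nabla M$ in the $m$ variables of $C$ and $\nabla M'$ in all the $d$ variables. Then $\nabla M$, $\nabla M'$ and $\partial U$ are disjoint subsets of $A_C$. The set $Q$ avoids the first two of them and contains the third. The remaining part of $Q$ consists of $r'$ monomials chosen out of $N'$, where
\begin{align}\label{Nr}
N':=N-|\nabla M|-|\nabla M'|-|\partial U|,\qquad r':=r+|M|+|M'|+|M''|-|U|-|\partial U|.
\end{align}
By property (a), $N'\sim N$. The local limit theorem for the binomial distribution with parameters $N'$ and $p:=t/(1+t)$ gives
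\begin{align}\label{clt}
\binom{N'}{r'}\le(1+o(1))\frac{t^{-r'}(1+t)^{N'}}{\sqrt{2\pi n}},
\end{align}
with asymptotic equality if $r'-pN'=o(\sqrt n)$. Here
\begin{align}\label{fac}
\frac{t^{-r'}(1+t)^{N'}}{t^{-r}(1+t)^N}=\frac{t^{-|M|}}{(1+t)^{|\nabla M|}}\cdot\frac{t^{-|M'|}}{(1+t)^{|\nabla M'|}}\cdot t^{-|M''|}\cdot t^{|U|}p^{|\partial U|}.
\end{align}

An inner member of $M''$ divides an inner monomial of degree $j-1$ all of whose $m$ multiples lie in $M$. An outer member of $M''$ divides a monomial of degree $j-2$ all of whose $d$ multiples lie in $M'$. So every member of $M''$ divides a heavy monomial, and the sum of $t^{-|M''|}$ is at most $(1+1/t)^{2^j(h(M)+h(M'))}$.

Next, we verify \eqref{exp}, using \eqref{rel}. For $M$ we apply Lemma \ref{iso} (ii). In the unsaturated case we may take $\theta<1$ by property (b). In the saturated case $\theta=1$ is enough, since $mt\ge(j+c)\lambda$. For $M'$ we apply Lemma \ref{iso} (i). If $d\ge2m$, then $dt\ge(2j-o(1))\lambda$, and $\theta=1$ is enough. If $d<2m$, then a positive proportion of the monomials of degree $j-1$ are inner, and we may take $\theta<1$.

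We now sum \eqref{fac} over $M$, $M'$ and $U$ independently. Lemma \ref{miss} bounds the first two sums. For $M'$ the bound is $e^{L'b_t+o(1)}$, because $tb_t^2d^j=o(1)$ by \eqref{ab}. By property (c), the components of $U$ are $\Gamma$-thin, so \eqref{U} applies. Thus, at most $(1+o(1))Z$ of the lower sets from Proposition \ref{core} have the core $C$.

{\bf Step 4. The lower bound.} Choose $M$, $M'$ and $U$ at random, including each monomial independently with the odds $a_t$, $b_t$ and $tp^{\nu(y)}$, respectively, and let $M''=\emptyset$. We claim that the following events hold with probability $1-o(1)$.

(i) No two members of $U$ have a common outer face, and no member of $U$ is divisible by a member of $M\cup M'$.

(ii) $(1+t)^{m|M|-|\nabla M|}\sim\exp(ta_t^2P)$.

(iii) The numbers $|r'-pN'|$ and $|\partial U|$ are at most $q^{-0.55}$, and $N'\sim N$. Also, $|M:v|\le L_{j-1}(m)/2$ for all $v\in C$.

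The probability that (i) fails is $O(\Pi+\Theta q^{0.95})=o(1)$. For (ii), let $T$ be the number of triples in $M$ that are faces of one monomial. Then
$$e(M)-T\le m|M|-|\nabla M|\le e(M).$$
By \eqref{ab}, we have $t\,\mathbb ET=O(qm^{j+1}a^3)=o(1)$ and $t^2\operatorname{Var}e(M)=O(q^2m^{j+1}a^2(1+ma))=o(1)$. As $\log(1+t)\,\mathbb Ee(M)=ta_t^2P+o(1)$, we obtain (ii). For (iii), write
$$r'-pN'=(r-pN)+(1+mp)|M|+O\big(te(M)+(1+dt)|M'|+|U|\big).$$
By the choice of $t$, the first term is $-\delta+O(q^{-0.1})$. The second one has mean $\delta+O(q^{-0.1})$ and variance $O(q^{-1.05})$. The last one has mean at most $q^{-1/2-o(1)}$, by \eqref{ab} and \eqref{Th}. The other assertions of (iii) follow from Markov's inequality and Chernoff's bound.

Under (i), take $B_C\setminus(M\cup M')$ and add to it $U$, $\partial U$ and any $r'$ of the $N'$ monomials counted in \eqref{Nr}. The result is a lower set of cardinality $n$, from which all these choices can be recovered once $C$ is known. Since $n\ge d^{7/6}\ge q^{-7/6}$, condition (iii) gives asymptotic equality in \eqref{clt}. By (i), (ii) and the inequality $|\nabla M'|\le d|M'|$, the expression \eqref{fac} is at least
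$$(1-o(1))\,e^{ta_t^2P}a_t^{|M|}b_t^{|M'|}\prod_{y\in U}tp^{\nu(y)}.$$
The normalizing constant of our random choice is $(1+a_t)^{L_j(m)}e^{L'b_t+\Theta+o(1)}$. So we have constructed at least $(1-o(1))Z$ lower sets.

It remains to recover $C$. Put $\vartheta:=q^{-(j-1)+1/(2j)}\geq q^{-3/4}$. For $v\in C$, we have $|Q_j:v|\ge L_{j-1}(m)/2>\vartheta$. For $v\notin C$, the number $|Q_j:v|$ is at most $|\partial U|=o(\vartheta)$ plus a hypergeometric variable whose mean is $O(qd^{j-1})=o(\vartheta)$ by \eqref{par}. By Chernoff's bound, all but a proportion $o(1)$ of our sets satisfy $C=\{v:|Q_j:v|>\vartheta\}$. Therefore, different cores give disjoint families of $(1-o(1))Z$ lower sets each. Together with Step 3 and \eqref{Z}, this proves that
\begin{align}\label{main}
p_d(n)\sim\sum_{m\ \rm relevant}\binom dm\binom Nre^\Phi.
\end{align}

{\bf Step 5. The remaining terms.} Let $m$ be any admissible number. Then $m^j=O(n)$, $\rho(d^j+m^{j+1})=O(n)$ and $\rho^{j+1}\le1/n$. Moreover, $b\le1$, and $a\le\rho^{1/2}$ if $m>0$. Hence,
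$$\Theta=O\big(\rho(1+d\rho)^{j+1}+d\rho(1+m\rho)^j\big)=O(d),$$
and the other positive terms of $\Phi$ are $O(n\rho^{1/2}+d^{j-1})$. Thus, $\binom dme^\Phi\le e^{o(n)}$. By Lemma \ref{glob}, the non-optimal $m$ contribute $o(p_d(n))$, provided that $\eps_n$ tends to zero slowly enough. The theorem now follows from \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}.]
First let $n\ge d^{\beta_k}$, and take $j=k+1$. Then $\mu^{j+1}=o(d^j)$, so by Lemma \ref{opt} the only relevant value is $m=0$. The number $b$ is exponentially small in a power of $d$, and the terms of $\Theta$ with $s\le j$ are $O(d^j\rho^{j+1})=o(1)$. Thus, $\Phi=\binom d{k+2}\rho^{k+3}+o(1)$.

If $n<d^{\beta_k}$, then the exponent in the corollary is $o(1)$. For $k\ge2$, take $j=k$. This is the saturated case, so Steps 3 and 4 show that $p_d(n)$ is asymptotic to the term with $m=d$, for which $\Phi=o(1)$. For $k=1$, apply Theorem \ref{T1}. The ratio of the terms with $m=d-l$ and $m=d$ is at most $d^{3l}(1-l/d)^{n-1-d}$, and the sum of these ratios over $l\ge1$ is $o(1)$.
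\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}.]
By \eqref{main}, the lower sets constructed in Step 4 make up almost all lower sets. By \eqref{ab} and \eqref{Th}, we may add the condition $|M|+|M'|+|U|\le n^{0.6}$ to the events (i)--(iii). Each core has relevant cardinality, so it is empty or has $\asymp\mu$ elements.

If $n=o(d^{j^2/(j+1)}\log d)$, then $\mu^{j+1}=o(d^j)$, and only $m=0$ is relevant. If $n/(d^{j^2/(j+1)}\log d)\to\infty$, then $d^j=o(\mu^{j+1})$, so the relevant $m$ satisfy $m\asymp\mu$ and $\kappa(m)\sim(j+1)!\,n/(\lambda m^j)$. Here $\lambda\sim j^{-1}\log n$ if $\mu<d$, while for $\mu=d$ we have $\lambda\le j^{-1}\log n$ and the case is saturated. The asymptotics of $m$ now follows from Lemma \ref{opt}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABMM} A.~O.~L. Atkin, P. Bratley, I.~G. Macdonald, J.~K.~S. McKay, {\it Some computations for $m$-dimensional partitions}, Proc. Cambridge Philos. Soc. 63 (1967), 1097--1100.
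\bibitem{B} H.~S. Bal, {\it Recursive word conditioning for higher-dimensional partitions: exact enumeration and complexity}, arXiv:2611.34737.
\bibitem{BPA} D.~P. Bhatia, M.~A. Prasad, D. Arora, {\it Asymptotic results for the number of multidimensional partitions of an integer and directed compact lattice animals}, J. Phys. A 30 (1997), 2281--2285.
\bibitem{BFS} A. Bj\"orner, P. Frankl, R. Stanley, {\it The number of faces of balanced Cohen--Macaulay complexes and a generalized Macaulay theorem}, Combinatorica 7 (1987), 23--34.
\bibitem{CMN} A. Cohen, G. Migliorati, F. Nobile, {\it Discrete least-squares approximations over optimized downward closed polynomial spaces in arbitrary dimension}, Constr. Approx. 45 (2017), 497--519.
\bibitem{DPSTT} F. Dai, A. Prymak, A. Shadrin, V. Temlyakov, S. Tikhonov, {\it On the cardinality of lower sets and universal discretization}, arXiv:2208.02113.
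\bibitem{G} S. Govindarajan, {\it Notes on higher-dimensional partitions}, J. Combin. Theory Ser. A 120 (2013), 600--622.
\bibitem{GMMR} M. Graffeo, S. Monavari, R. Moschetti, A.~T. Ricolfi, {\it Enumeration of partitions via socle reduction}, arXiv:2501.10267.
\bibitem{HR} G.~H. Hardy, S. Ramanujan, {\it Asymptotic formulae in combinatory analysis}, Proc. London Math. Soc. (2) 17 (1918), 75--115.
\bibitem{HMS} M. Harel, F. Mousset, W. Samotij, {\it Upper tails via high moments and entropic stability}, Duke Math. J. 171 (2022), 2089--2192.
\bibitem{JMP} M. Jenssen, A. Malekshahian, J. Park, {\it On Dedekind's problem, a sparse version of Sperner's theorem, and antichains of a given size in the Boolean lattice}, preprint, 2024.
\bibitem{Ke} P. Keevash, {\it Shadows and intersections: stability and new proofs}, Adv. Math. 218 (2008), 1685--1703.
\bibitem{K} A.~D. Korshunov, {\it On the number of monotone Boolean functions}, Problemy Kibernet. 38 (1981), 5--108.
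\bibitem{M} A. Mondal, {\it Estimating the asymptotics of integer partitions in intermediate dimensions $(d=3,4,5,6)$}, arXiv:2609.03034.
\bibitem{O} K. Oganesyan, {\it Bounds for the number of multidimensional partitions}, arXiv:2303.14397.
\bibitem{S} A.~A. Sapozhenko, {\it The number of antichains in ranked partially ordered sets}, Diskret. Mat. 1 (1989), 74--93.
\bibitem{W} E.~M. Wright, {\it Asymptotic partition formulae. I. Plane partitions}, Quart. J. Math. 2 (1931), 177--189.
\bibitem{Y} D. Yeliussizov, {\it Bounds on the number of higher-dimensional partitions}, arXiv:2302.04799.
\end{thebibliography}

\end{document}
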